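# Arithmetic Circuit Classes of Small Depth and Branching Programs of Almost Constant Width

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the proof trees of $\mathrm{NC}^1$ circuits can be counted with almost no memory. For every fixed $j$, each bit of a $\#\mathrm{NC}^1$ function is computed by a deterministic polynomial-length branching program of width $O(\log^{(j)}n)$, where $\log^{(j)}$ is the $j$-fold iterated logarithm. Constant width would mean $\#\mathrm{NC}^1=\mathrm{FNC}^1$, and this remains open. For programs whose width may be taken below every iterated logarithm, however, we prove that counting and deterministic computation coincide. The simulation extends to the circuits between $\#\mathrm{NC}^1$ and $\#\mathrm{SAC}^1$. If $w$ values are computed at each node of a balanced tree, the output can be found in polynomial time and space $O(\log n+w\log\log w)$. Paths in layered graphs of width $w$ can be counted in polynomial time and space $O(\log n+w\log w)$.

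## 1 Introduction

A basic question about any model of computation is how much harder it is to count witnesses than to decide whether one exists. For Boolean circuits the witnesses are proof trees, and counting them in circuits of logarithmic depth gives the classes $\#\mathrm{NC}^1$ and $\#\mathrm{SAC}^1$. Durand, Haak and Vollmer [8] characterized these classes by winning strategies for first-order formulae with guarded recursion. The first open question in their conclusion is whether $\#\mathrm{NC}^1$ collapses to Boolean $\mathrm{NC}^1$.

This is a question about memory. By Barrington's theorem [1], $\mathrm{NC}^1$ consists of the languages decided by polynomial-length branching programs of constant width. Such a program has a clock and a constant number of further bits. Compton and Laflamme's description of $\mathrm{NC}^1$ by linear recursion [6] is a logical form of the same fact. We therefore ask how many bits besides the clock are needed for counting.

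Two Boolean simulations of $\#\mathrm{NC}^1$ are known to us.

- Jung [11] constructed circuits of depth $O(\log n\log^*n)$, a bound still in use today [13]. They give programs of constant width and superpolynomial length $n^{O(\log^*n)}$.
- Chinese remaindering places $\#\mathrm{NC}^1$ in logarithmic space [4, 5]. This gives programs of polynomial length with $O(\log n)$ bits of memory, that is, of polynomial width.

Even for programs that count paths, it is open whether polynomial length and constant width suffice [4]. Logarithmic width does, see [12].

Our main result is that polynomial length can be had with only $\log\log\cdots\log n$ bits of memory, for any fixed number of logarithms. This does not settle the question from [8]: the width remains unbounded, and we do not improve Jung's depth bound. It does yield an exact collapse just above constant width. The functions that have counting programs of width $O(\log^{(j)}n)$ for every $j$ are precisely those that have deterministic programs of these widths.

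The simulation also handles circuits that compute $w$ values at every node of a balanced tree. For constant $w$ this is $\#\mathrm{NC}^1$, and polynomial $w$ covers $\#\mathrm{SAC}^1$. The standard methods evaluate such circuits in space $O(w\log n)$ or $O(\log w\log n)$, which is logarithmic only for constant $w$. In our bound the contributions of $n$ and $w$ are added rather than multiplied. As a result, counting stays in logarithmic space for almost logarithmic $w$.

We build on two known ideas. The first is Jung's recursion, which replaces arithmetic modulo a large prime by short integer computations, and these by arithmetic modulo much smaller primes. The second is to compute in registers whose contents are unknown and must be restored. It goes back to Barrington [1] and to Ben-Or and Cleve [2], and was developed by Buhrman et al. [3] and by Cook and Mertz [7]. Our product gadgets come from this line of work, and a device for reading arbitrary memory as residues already appears in [3]. The new step is to pass between bits and residues modulo any small prime $p$ *within the same occupied memory*, at a cost polynomial in $p$ and independent of $w$. Computations modulo different primes can then be nested to any depth, and only the last stage of Jung's recursion needs memory.

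Section 2 fixes notation. Section 3 introduces tree circuits and the programs that evaluate them, and contains the key lemma. The results on branching programs are proved in Section 4 and the space bounds in Section 5. Section 6 lists open problems.

## 2 Preliminaries

We write $\log x$ for $\max\{1,\log_2x\}$ and $\log^{(j)}$ for its $j$-fold iteration, with $\log^{(0)}x=x$. The least $j$ with $\log^{(j)}n=1$ is $\log^*n$.

Boolean circuits have $\land$-gates and $\lor$-gates, and their inputs are literals and constants. The number of *proof trees* of a circuit on input $x$ is the value obtained by reading $\lor$ as $+$ and $\land$ as $\times$.

**Definition 1.** The class $\#\mathrm{NC}^1$ consists of the functions counting proof trees in circuits of polynomial size, depth $O(\log n)$ and fan-in two. Allowing $\lor$-gates of unbounded fan-in gives $\#\mathrm{SAC}^1$. The languages $\{x: f(x)>g(x)\}$ and $\{x:f(x)=g(x)\}$ with $f,g\in\#\mathrm{NC}^1$ form the classes $\mathrm{PNC}^1$ and $\mathrm{C}_=\mathrm{NC}^1$. A function is in $\mathrm{FNC}^1$ if it has polynomially many bits, computed by Boolean circuits of fan-in two and depth $O(\log n)$.

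These classes are non-uniform. Uniformity is treated in Section 5.

**Definition 2.** A *deterministic program* over a finite set $\Omega$ of states is a sequence of instructions, together with a start state and a set of accepting states. An instruction reads one input bit and, depending on it, applies one of two maps $\Omega\to\Omega$. The *length* is the number of instructions, the *width* is $|\Omega|$, and the *memory* is $\log|\Omega|$.

A *counting program* of width $w$ and length $\ell$ is a sequence of $\ell$ matrices of size $w\times w$ whose entries are literals, $0$ or $1$. It computes the $(1,1)$ entry of their product.

We let $\#\mathrm{BP}[w(n)]$ be the class of functions with counting programs of polynomial length and width $O(w(n))$. We let $\mathrm{FBP}[w(n)]$ be the class of functions with polynomially many bits, all computed by deterministic programs within one such bound on length and width.

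We use the following result on integer arithmetic.

**Fact 3** ([5, 10]). *There are Boolean circuits of fan-in two and depth $O(\log m)$, constructible in space $O(\log m)$, that compute*

1. *the remainder of an $m$-bit number modulo another $m$-bit number;*
2. *the binary representation of a number below $2^m$ from its residues modulo the first $m$ primes.*

## 3 Tree Circuits and Transparent Programs

We need a model in which the number of values handled at one node of a proof tree is a parameter.

**Definition 4.** A *tree circuit* of width $w$ and depth $d$ is a complete binary tree of height $d$ in which every node carries a vector in $\mathbb N^w$. The entries at the leaves are literals, $0$ or $1$. An inner node whose children carry $u$ and $v$ carries $B(u,v)$, where
$$B(u,v)_i=\sum_{a,b}c_{iab}\,u_av_b$$
and the coefficients $c_{iab}\in\{0,1\}$ may depend on the node. The circuit computes the first entry at the root.

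We will also evaluate tree circuits on other leaf vectors, and modulo primes.

**Example 5.** Let a graph be given with a tree decomposition on a complete binary tree, with bags of size at most $t$ and an empty bag at the root. For a subset $I$ of a bag, count the independent sets that use only vertices from bags in the subtree below it and meet the bag in $I$. This number is $0$ unless $I$ is independent. Otherwise it is $1$ at a leaf. At an inner node it is the sum of the products of the children's numbers, over all pairs of subsets that agree with $I$ on common vertices. So independent sets are counted by a tree circuit of width $2^t$.

**Lemma 6.** *Every function in $\#\mathrm{NC}^1$ has tree circuits of width $2$ and depth $O(\log n)$. Every function in $\#\mathrm{SAC}^1$ has tree circuits of polynomial width and depth $O(\log n)$. Both translations can be computed in logarithmic space.*

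The proof is in the appendix.

We now describe the simulating programs. Fix $w$ and a bound $Q\ge2$ on the primes to be used, and put $N=2Q^{3w}$. A state consists of three *control registers* $S_1,S_2,S_3\in\{0,1\}^w$ and a *data register* $Z\in\{0,\dots,N-1\}$. All instructions will be permutations of the states, so a program can be inverted by running it backwards. Operations on bit vectors are coordinatewise.

**Definition 7.** A program *yields* a bit vector $f(x,Z)$ if, on every input $x$ and from every state, it performs
$$S_1\leftarrow S_1\oplus f(x,Z)$$
and leaves all other registers unchanged. A vector $y(x)\in\mathbb N^w$ is *available at length $L$* if, for every $i$, the vector of the $i$-th binary digits of its entries is yielded by a program of length at most $L$.

Following [3], we call such programs transparent. All our constructions are symmetric in the registers. We describe them for one target register and use them for every choice of target.

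**Lemma 8.** *If $f$ and $g$ are yielded at length $L$, then $\neg f$, $f\oplus g$ and $f\land g$ are yielded at length $8L$. Hence applying a Boolean circuit of fan-in two and depth $\Delta$ coordinatewise multiplies the length by $2^{O(\Delta)}$.*

*Proof.* A constant vector needs one instruction, and $\oplus$ is concatenation. For $\land$, let $T$ be the instruction $S_1\leftarrow S_1\oplus(S_2\land S_3)$ and run
$$T,\quad S_2\oplus\!=f,\quad T,\quad S_3\oplus\!=g,\quad T,\quad S_2\oplus\!=f,\quad T,\quad S_3\oplus\!=g .$$
None of these steps changes $Z$, and $S_2,S_3$ are restored. Modulo $2$, the register $S_1$ receives
$$S_2S_3+(S_2+f)S_3+(S_2+f)(S_3+g)+S_2(S_3+g)=fg.\qquad\square$$

The next lemma is the key to all our results. Its hypothesis and its conclusion speak only about bits, and the set of states does not depend on $p$. It can therefore be applied again and again with different primes.

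**Lemma 9.** *Let $p\le Q$ be a prime. Consider a tree circuit of width $w$ and depth $D$, evaluated modulo $p$, whose leaf vectors in $\{0,\dots,p-1\}^w$ are available at length $L$. Then its root vector is available at length $2^9p^2\,8^DL$.*

*Proof.* We first explain how to read $Z$ as a list of residues. For an *offset* $o\in\{0,N/2\}$, call $Z$ *$o$-valid* if $(Z-o)\bmod N$ is smaller than the largest multiple of $p^{3w}$ that is at most $N$. This multiple exceeds $N/2$, because $p^{3w}\le N/2$. Put $o(Z)=0$ if $Z<N/2$, and $o(Z)=N/2$ otherwise. Then every $Z$ is $o(Z)$-valid.

Fix $o$. For valid $Z$, regard the last $3w$ digits of $(Z-o)\bmod N$ in base $p$ as three vectors $R_1,R_2,R_3\in\mathbb F_p^w$. Changing these digits preserves validity. So every reversible assignment to $R_1,R_2,R_3$, which may depend on the control registers, defines an instruction. We let it fix all states with invalid $Z$.

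Say that a program *adds* $y(x)\in\mathbb F_p^w$ if it performs $R_1\leftarrow R_1+y(x)$ on valid states, changing nothing else, and is the identity on invalid states. Its inverse subtracts $y(x)$.

*From bits to residues.* Let $f(x)$ be a bit vector yielded at length $L$, and let $c\in\mathbb F_p$. Let $A$ be the instruction $R_1\leftarrow R_1+cS_1$, with bits read as $0,1\in\mathbb F_p$. Let $J$ negate $R_1[i]$ for all $i$ with $S_1[i]=1$. Run
$$J,\quad A^{-1},\quad S_1\oplus\!=f,\quad A,\quad S_1\oplus\!=f,\quad J. \tag{1}$$
The two calls restore $S_1$, and on invalid states nothing else happens. On a valid state put $s=1-2S_1[i]$. The four middle steps increase $R_1[i]$ by
$$c\big((S_1[i]\oplus f_i)-S_1[i]\big)=csf_i .$$
Hence (1) sends $R_1[i]$ to $s(sR_1[i]+csf_i)=R_1[i]+cf_i$. So it adds $cf$, and has length at most $6L$. Summing over the at most $p$ binary digits, we can add any leaf vector at length $6pL$.

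*Inner nodes.* Suppose $u$ and $v$ can be added at length $L'$. Let $T$ be the instruction $R_1\leftarrow R_1+B(R_2,R_3)$, and run
$$T,\quad R_2+\!=u,\quad T^{-1},\quad R_3+\!=v,\quad T,\quad R_2-\!=u,\quad T^{-1},\quad R_3-\!=v .$$
This restores $R_2,R_3$ and increases $R_1$ by
$$B(R_2,R_3)-B(R_2+u,R_3)+B(R_2+u,R_3+v)-B(R_2,R_3+v)=B(u,v).$$
Its length is at most $8L'$. By induction, for either offset, the root vector $y$ can be added at length $L''=6p\,8^DL$.

*From residues to bits.* Let $h\colon\mathbb F_p\to\{0,1\}$ extract one binary digit. For each offset $o$ and each $a\in\mathbb F_p$ we define two bit vectors, where $R_1$ is read from $Z$ with offset $o$:

- $F_{o,a}(Z)_i=1$ if and only if $o=o(Z)$ and $R_1[i]=a$.
- $G_{o,a}(x,Z)_i=h(R_1[i]+y_i-a)$ if $Z$ is $o$-valid, and $G_{o,a}=0$ otherwise.

One instruction yields $F_{o,a}$. To yield $G_{o,a}$, add $y$, then flip each $S_1[i]$ by $h(R_1[i]-a)$ on valid states, and then subtract $y$. This takes length at most $3L''$.

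For each coordinate $i$, exactly one pair $(o,a)$ has $F_{o,a}(Z)_i=1$. For this pair $G_{o,a}(x,Z)_i=h(y_i)$. Therefore
$$\bigoplus_{o,a}\big(F_{o,a}\land G_{o,a}\big)=\big(h(y_1),\dots,h(y_w)\big)$$
for every $Z$. By Lemma 8, each of the $2p$ terms is yielded at length $24L''$. Their concatenation has length at most $48pL''\le2^9p^2\,8^DL$. $\square$

## 4 Branching Programs for Small Depth Counting Classes

We can now prove the general simulation.

**Theorem 10.** *Let $j\ge0$. Every bit of the value of a tree circuit of width $w$ and depth $d\ge1$ is computed by a deterministic program of*
$$\text{length}\quad w\cdot2^{O((j+1)(d+\log\log w))}\qquad\text{and memory}\quad O\big(w\,(\log^{(j)}d+\log\log w)\big).$$
*The constants do not depend on $j$.*

*Proof.* Let $D_0$ be the least power of two that is at least $\max\{8,d,\log\log w\}$. Let $D_{i+1}$ be the least power of two that is at least $\max\{\log(4D_i+4),\log\log w\}$. Then $8\le D_{i+1}\le D_i$, so $D_{i+1}$ divides $D_i$.

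Put $M_i=\max\{\log^{(i)}d,\log\log w\}$. We have $D_i\le32M_i$ for all $i$. This is clear for $i=0$. If it holds for $i$, then $\log(4D_i+4)\le8+\log M_i\le9M_{i+1}$, so it holds for $i+1$.

We use the states of Section 3 with $Q=2^{4D_j+4}$. The memory is $3w+1+3w\log Q=O(wD_j)$, as required.

**Claim.** There is an absolute constant $c$ with the following property for $0\le i\le j$. If a tree circuit of depth at most $D_i$ has leaf entries below $2^{2^{D_i}}$, and its leaf vectors are available at length $L$, then its root vector is available at length $2^{c(j-i+1)D_i}L$.

We argue by downward induction on $i$. Write $D=D_i$ and $m=4^{D+1}$.

If the entries at one height are at most $X$, then those at the next height are at most $w^2X^2$. Thus the bound $w^2X$ is at most squared at each level. Since $w\le2^{2^D}$, all entries are at most $(2^{3\cdot2^D})^{2^D}<2^m$. They are therefore determined by their residues modulo the first $m$ primes. These primes are smaller than $m^2=2^{4D+4}$.

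By Fact 3 and Lemma 8, reducing the leaves modulo such a prime multiplies the length by $2^{O(D)}$. So does recovering the root from its residues. It remains to evaluate the circuit modulo one prime $p<2^{4D+4}$.

*The case $i=j$.* Here $p\le Q$. Lemma 9 evaluates the circuit modulo $p$ at the cost of another factor $2^{O(D)}$.

*The case $i<j$.* Write $D'=D_{i+1}$. Cut the tree into at most $D/D'$ layers of height at most $D'$. Each layer consists of tree circuits whose leaves are roots in the layer below, or leaves of the whole circuit.

Suppose the leaves of one such piece are available as residues modulo $p$. These numbers are below $2^{4D+4}\le2^{2^{D'}}$, so the induction hypothesis evaluates the piece over the integers. The resulting entries have at most $4^{D'+1}$ bits, and we reduce them modulo $p$ by Fact 3. One layer thus multiplies the length by $2^{c(j-i)D'+O(D')}$. All layers together multiply it by $2^{c(j-i)D+O(D)}$.

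The constants hidden in the $O$-terms do not depend on $c$, $i$ or $j$. Choosing $c$ large enough proves the claim.

The leaves of the given circuit are available at length $w$, using one instruction per coordinate. By the claim for $i=0$, its root is available at length $w\,2^{c(j+1)D_0}$. To compute a bit of the value, run the program for that digit from the all-zero state, and accept if $S_1[1]=1$. $\square$

A counting program of width $w$ can be written as a tree circuit of width $w^2$. A direct argument avoids this squaring.

**Theorem 11.** *Let $j\ge0$. Every bit of the value of a counting program of width $w$ and length $\ell\ge2$ is computed by a deterministic program of length $(\ell w)^{O(j+1)}$ and memory $O\big(w\,(\log^{(j+1)}\ell+\log w)\big)$.*

The proof lets matrices act on the registers, as in [2], and is given in the appendix.

We obtain the result announced in the introduction.

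**Corollary 12.** *For every fixed $j$,*
$$\#\mathrm{NC}^1\subseteq\mathrm{FBP}[\log^{(j)}n]\subseteq\#\mathrm{BP}[\log^{(j)}n].$$
*Every language in $\mathrm{PNC}^1$ or $\mathrm C_=\mathrm{NC}^1$ has deterministic programs of polynomial length and width $O(\log^{(j)}n)$.*

*Proof.* Apply Lemma 6, and then Theorem 10 with parameter $j+1$. The length is polynomial. The memory is $O(\log^{(j+2)}n)=o(\log^{(j+1)}n)$, so the width is at most $\log^{(j)}n$ for large $n$.

For the languages, the proof of Theorem 10 makes the values of both functions available over the same set of states. We apply Lemma 8 to a comparison circuit of depth $O(\log n)$.

For the second inclusion we use Horner's rule. The counting program has an idle state, reached by one path, and an accumulator state. It treats the bits from the most significant one down. For each bit it doubles the number of paths into the accumulator, starts the deterministic program for that bit from the idle state, and leads its accepting states into the accumulator. This increases the width by a constant. $\square$

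By [8], the corollary applies in particular to the number of winning strategies of a formula in $\mathrm{FO}(\mathrm{GPR}_{\mathrm{bound}})$. Taking all $j$ together, we get an exact collapse of counting to deterministic computation.

**Corollary 13.** $\displaystyle\bigcap_j\#\mathrm{BP}[\log^{(j)}n]=\bigcap_j\mathrm{FBP}[\log^{(j)}n]$, *and this class contains* $\#\mathrm{NC}^1$.

*Proof.* For width $w=O(\log^{(j+2)}n)$, Theorem 11 with parameter $j+1$ gives polynomial length and memory $O((\log^{(j+2)}n)^2)=o(\log^{(j+1)}n)$. Hence $\#\mathrm{BP}[\log^{(j+2)}n]\subseteq\mathrm{FBP}[\log^{(j)}n]$. The rest is Corollary 12. $\square$

**Remark 14.** The parameter $j$ may depend on $n$. For $\#\mathrm{NC}^1$, the choice $j=0$ gives polynomial length and width. The choice $j=\log^*n$ gives constant width and length $n^{O(\log^*n)}$. So the two earlier simulations are the endpoints of the trade-off in Theorem 10.

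## 5 Space Bounds for Small Depth Counting Classes

The programs can be executed without being written down. In this section the tree circuit or the sequence of matrices is the input. Its leaves or entries are constants, all coefficients are listed, and $n$ is the length of this description. In particular, $2^d$, $\ell$ and $w$ are at most $n$.

**Theorem 15.** *Deterministically and in polynomial time, one can compute*

1. *the value of a tree circuit of width $w$ in space $O(\log n+w\log\log w)$;*
2. *the value of a counting program of width $w$ in space $O(\log n+w\log w)$.*

*Proof.* For the first part, use Theorem 10 with $j=2$. The programs have polynomial length and memory $O(w(\log^{(3)}n+\log\log w))$. If $w\le\sqrt{\log n}$, this is $O(\log n)$. Otherwise $\log^{(3)}n=O(\log\log w)$. So the state fits into the stated space.

We execute the program for each output bit recursively. Each program we constructed is a list of instructions and calls of earlier programs. Whenever we multiplied a length bound by a factor $K\ge2$, the corresponding list had at most $K$ items. We store, for each active call, only the position in its list. This takes $O(\log K)$ bits. Along any chain of nested calls, the product of the factors is at most the final length bound. The whole stack therefore has $O(\log n)$ bits.

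The current instruction can be recovered by scanning the stack from the outermost call inwards. For each of the $j+1$ stages we maintain the current prime, the current tree node, and the current Boolean gate or digit position. We also maintain the offset, the target register and the direction of execution. These data take $O(\log n)$ bits, and by Fact 3 they can be updated in logarithmic space.

Executing an instruction requires a change of base for $Z$ and arithmetic on its digits, with coefficients read from the input. This takes polynomial time, and space linear in the memory plus $O(\log n)$.

The second part follows in the same way from Theorem 11 with $j=1$. Here we use that $w\log\log n=O(\log n+w\log w)$. $\square$

**Corollary 16.** *Tree circuits of width $O(\log n/\log\log\log n)$ and counting programs of width $O(\log n/\log\log n)$ can be evaluated in logarithmic space.*

For instance, given a decomposition as in Example 5, independent sets can be counted in logarithmic space as long as the bags have size at most $\log\log n-\log^{(4)}n$. The logspace counting results of [9] concern bags of constant size.

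**Remark 17.** The procedure in the proof can print the instructions instead of executing them. Hence the deterministic programs in Corollary 12 are logspace-uniform whenever the given circuits are. This includes the FO-uniform circuits of [8].

## 6 Conclusion

We reduced the memory of polynomial-length programs for $\#\mathrm{NC}^1$ from $O(\log n)$ bits to any iterated logarithm. At these widths counting adds no power to deterministic programs. The same construction keeps exact counting in logarithmic space for circuits and programs of almost logarithmic width.

Whether $\#\mathrm{NC}^1=\mathrm{FNC}^1$ remains open. Since our instructions are permutations, it would now suffice to show, for a single $j$, that $n$ permutations of $\log^{(j)}n$ points can be multiplied in $\mathrm{NC}^1$. Each stage of Jung's recursion adds a constant to the exponent of the length, and we do not know how to share this cost between stages. Can the factors $\log\log w$ and $\log w$ in Theorem 15 be removed? In particular, can paths in programs of width $O(\log n)$ be counted in logarithmic space?

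## A Appendix

*Proof of Lemma 6.* Unfold an $\mathrm{NC}^1$ circuit into a formula, and pad it to a complete binary tree by multiplications with $1$. Let a node of value $z$ carry the vector $(z,1)$. A product is then given by $(u_1v_1,\,u_2v_2)$, and a sum by $(u_1v_2+u_2v_1,\,u_2v_2)$.

For an $\mathrm{SAC}^1$ circuit we may assume that there are no parallel wires. Use one coordinate for each gate, with the output gate first, and a coordinate $e$ for the constant $1$. All nodes at height $k$ carry the same vector. It contains the values of the gates of depth at most $k$, and $0$ for the other gates. A product of gates $a$ and $b$ is $u_av_b$. A sum is $\sum_a u_av_e$, taken over the children $a$ of the gate. The value of an input gate $a$ is passed upwards as $u_av_e$.

Both constructions only require following paths of logarithmic length in the circuit, so they can be carried out in logarithmic space. $\square$

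*Proof of Theorem 11.* We keep the data register of Section 3, but let $S_1,S_2,S_3$ be single bits. A matrix is now available at length $L$ if every binary digit of every entry is yielded at that length. Lemma 8 is unchanged.

We first prove the counterpart of Lemma 9. Let $p\le Q$ be a prime, and let $2^D$ matrices over $\mathbb F_p$ be available at length $L$. We show that their product is available at length $2^{O(D+\log p+\log w)}L$.

Fix an offset. Say that a program *applies* a matrix $M$ if it performs $R_1\leftarrow R_1+MR_2$ on valid states, changing nothing else, and is the identity on invalid states. We construct such programs for all ordered pairs of distinct registers.

Let $f(x)$ be a bit and $c\in\mathbb F_p$. In sequence (1), take $A$ to be
$$R_1[a]\leftarrow R_1[a]+c\,S_1R_2[b],$$
and let $J$ negate $R_1[a]$ when $S_1=1$. The calculation following (1) shows that the sequence applies the matrix with entry $cf$ in position $(a,b)$ and zeros elsewhere. Concatenating over all positions and digits, we apply any of the given matrices at length $6pw^2L$.

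Next let $X$ perform $R_1\leftarrow R_1+MR_3$, and let $Y$ perform $R_3\leftarrow R_3+M'R_2$. The sequence $X^{-1},Y,X,Y^{-1}$ restores $R_3$ and increases $R_1$ by
$$-MR_3+M(R_3+M'R_2)=MM'R_2 .$$
Hence the product $P$ of all the matrices is applied at length $6pw^2\,4^DL$.

To read the entry $(a,b)$ of $P$, run the inverse of this program, increase $R_2[b]$ by $1$, run the program, and decrease $R_2[b]$ by $1$. This adds column $b$ of $P$ to $R_1$. The last step in the proof of Lemma 9, restricted to coordinate $a$, now yields every digit of the entry at the cost of a factor $48p$. This proves the counterpart of Lemma 9.

Now pad the counting program with identity matrices to length $2^d$, where $d=\lceil\log\ell\rceil$. Repeat the proof of Theorem 10, with matrix multiplication at the inner nodes and with $\log w$ in place of $\log\log w$ in the definition of the $D_i$. A product of at most $2^D$ matrices with entries below $2^{2^D}$ has entries at most $(w\,2^{2^D})^{2^D}<2^m$, so the same primes suffice. In the case $i=j$, the cost is still $2^{O(D_j)}$, because $\log w\le D_j$. The case $i<j$ is unchanged.

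We obtain length $2^{O((j+1)D_0)}=(\ell w)^{O(j+1)}$ and memory $O(wD_j)=O\big(w(\log^{(j+1)}\ell+\log w)\big)$. $\square$
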